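\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\GG{\mathbb{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cL{\mathcal{L}}
\newcommand\fm{\mathfrak{m}}
\newcommand\est{e_{\mathrm{st}}}
\newcommand\hr{\widehat{r}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

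\title[Central charges and crepant models]{Central charges of threefold singularities\\ and the topology of their crepant models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-homogeneous isolated canonical complete intersection singularity of dimension three has two central charges $a$ and $c$, which are computed from its deformations. By matching anomalies in the associated four-dimensional field theory, Closset, Sch\"afer-Nameki and Wang predicted that, for hypersurfaces, $c-a$ can also be read off from a crepant partial resolution. We prove their formula for all complete intersections as above, with no restriction on the residual terminal singularities. The main step expresses $c-a$ through Batyrev's stringy Euler number, by comparing two characters of $\GG_m$ with intersection numbers on the stack of orbits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
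\tableofcontents

\section{Introduction}

According to Shapere--Vafa \cite{SV} and Xie--Yau \cite{XY}, a quasi-homogeneous isolated canonical threefold singularity $X$ gives rise to a four-dimensional $\mathcal{N}=2$ superconformal field theory. When $X$ is a complete intersection, the central charges $a(X)$ and $c(X)$ of this theory, and its flavor rank $f$, are given by explicit formulas in the weights of $\GG_m$ on the deformations of $X$ \cite{ST,XY,WXYY}. We take these formulas, recalled in Section \ref{S:define}, as definitions, and we use no physics in what follows.

Instead of deforming $X$, one can try to resolve it. A \emph{crepant model} of $X$ is a projective birational morphism $\pi\colon Y\to X$ such that $Y$ is $\QQ$-factorial and terminal and $K_Y=\pi^*K_X$. Crepant models exist by \cite{Reid,Kawamata}. They have finitely many singular points, called the \emph{residual singularities}. Closset, Sch\"afer-Nameki and Wang \cite[(2.19)]{CSW0} computed an anomaly of the field theory in two ways and arrived, for hypersurfaces, at the following prediction.

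\medskip
\noindent\textbf{Anomaly matching formula.} {\it If $Y\to X$ is a crepant model with $r$ exceptional divisors, then
\begin{equation}\label{E:matching}
24(c-a)(X)=r+f-\frac{b_3(Y)}{2}+\sum_{y\in \operatorname{Sing} Y}24(c-a)(Y,y).
\end{equation}}
\medskip

The left side involves a sum over roughly half of the weights of the Milnor algebra, whereas the right side counts cycles on $Y$. The authors of \cite{CSW0} point out that the equality has no evident geometric explanation. It has been checked, and used to detect $3$-cycles and residual singularities, in many families of examples \cite{CSW0,CGSW,CSW1}. For hypersurfaces, the individual Betti numbers of $Y$ are accessible through Caib\u{a}r's work on Newton polyhedra \cite{Caibar}; see \cite[Section 2.2]{CSW1}. We know of no earlier general proof of \eqref{E:matching}, even for smooth $Y$. In this paper we prove it for hypersurfaces and, more generally, for complete intersections (Theorem \ref{T:matching}).

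The proof has two parts. In the first, no crepant model appears. We show in Theorem \ref{T:stringy} that
\begin{equation}\label{E:main}
48(c-a)(X)=\est(X)+f-1,
\end{equation}
where $\est(X)$ is the stringy Euler number of Batyrev \cite{Bat1}. The central charges are built from two characters of $\GG_m$: a sum $\lambda$ of weights of deformations, and the weighted degree $\delta$ of the discriminant. We evaluate $2\delta-12\lambda$ by applying Riemann--Roch on the stack $[(X\smallsetminus 0)/\GG_m]$. For curve singularities, the Hodge and discriminant characters were compared with intersection numbers in \cite{AFS}. The Hilbert series that we use go back to Greuel and Hamm \cite{GH}.

The second part concerns $Y$. The stringy Euler numbers of $X$ and $Y$ agree, so we would like to apply \eqref{E:main} at each residual singularity. Proposition \ref{P:residual} shows that these singularities are again quasi-homogeneous, which is needed even to make sense of \eqref{E:matching}, and that they have flavor rank $0$. The formula follows. In the last section we write $c-a$, for a hypersurface, as a closed expression in the four weights.

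\subsection{Notation}
We work over $\CC$, and $e(\,\cdot\,)$ is the topological Euler number. By a \emph{cone} we mean a scheme
\[
X=\Spec R,\qquad R=\CC[x_1,\dots,x_n]/(F_1,\dots,F_k),\qquad n=k+3,\quad k\ge 1,
\]
with the following properties. The $x_i$ have positive integer weights $w_i$ with greatest common divisor $1$. The $F_j\in(x_1,\dots,x_n)^2$ are homogeneous of degrees $d_j$. The scheme $U=X\smallsetminus\{0\}$ is a smooth threefold. Finally,
\[
\iota:=\sum w_i-\sum d_j>0.
\]
Then $R$ is a normal Gorenstein domain, $\GG_m$ acts effectively on $X$, and $\omega_X$ is generated by a $3$-form $\sigma$ of weight $\iota$. The inequality $\iota>0$ says precisely that $X$ is canonical.

We write $\cS=[U/\GG_m]$. This is a smooth proper Deligne--Mumford stack of dimension $2$ with coarse space $S=\Proj R$. We let $e_m$ be the Euler number of the locus in $S$ of orbits whose stabilizer has order exactly $m$. The Hilbert series of a graded module $N$ is denoted by $H_N(t)$. We put
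\[
D=\frac{\prod d_j}{\prod w_i},\qquad p_l=\sum w_i^l-\sum d_j^l,\qquad
\sum_{l\ge0}\gamma_lz^l=\frac{\prod(1+w_iz)}{\prod(1+d_jz)}.
\]
Thus $p_0=3$ and $p_1=\iota$, and Newton's identities read
\begin{equation}\label{E:newton}
6\gamma_3=\iota^3-3\iota p_2+2p_3,\qquad 24\gamma_4=\iota^4-6\iota^2p_2+3p_2^2+8\iota p_3-6p_4.
\end{equation}

\subsection{Defining the central charges}\label{S:define}
The Jacobian matrix of $F=(F_1,\dots,F_k)$ gives an exact sequence of graded modules
\begin{equation}\label{E:T1}
0\to\Theta\to\bigoplus_i R(w_i)\to\bigoplus_j R(d_j)\to T^1\to0,
\end{equation}
where $\Theta$ is the module of derivations and $T^1$ has finite length. Set $\tau_j=\dim T^1_{-\iota-j}$. This is the number of deformation parameters of scaling dimension $1+j/\iota$. We define
\[
\hr=\sum_{j>0}\tau_j,\qquad f=\tau_0,\qquad \lambda=\sum_{j>0}j\,\tau_j.
\]

Let $\Sigma\subset\CC^n$ be the scheme defined by the maximal minors of the Jacobian matrix. It is homogeneous and meets $X$ only at the origin, so $F\colon\Sigma\to\CC^k$ is finite. This map is not dominant, by generic smoothness. Hence $\Sigma$ has the expected pure codimension $4$, and $F_*[\Sigma]$ is a divisor on $\CC^k$, the \emph{discriminant}. We let $\delta$ be its degree with respect to the weights $d_1,\dots,d_k$. For a hypersurface of degree $d$ with Milnor number $\mu$, we have $\delta=\mu d$.

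The \emph{central charges} of $X$ are
\[
a=\frac{\lambda}{4\iota}+\frac{\delta}{24\iota}+\frac{5\hr}{24},\qquad c=\frac{\delta}{12\iota}+\frac{\hr}{6}.
\]
These are the formulas of Shapere and Tachikawa \cite{ST} with $R(A)=\lambda/\iota$ and $R(B)=\delta/4\iota$. See \cite[(2.28), (2.29)]{CSW1} for hypersurfaces, and Remark \ref{R:WXYY} for two equations. We only need the difference
\begin{equation}\label{E:c-a}
24(c-a)=\frac{\delta-6\lambda}{\iota}-\hr.
\end{equation}
Some values are collected in Table \ref{Tab}.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|c|c|c||c|c|}
\hline
Cone & $\iota$ & $\lambda$ & $\delta$ & $\hr$ & $f$ & $\est$ & $24(c-a)$\\
\hline\hline
$x^2+y^2+z^2+w^2$ & 2&0&2&0&1&2&1\\
$x^2+y^2+z^2+w^3$ & 5&1&12&1&0&$7/5$&$1/5$\\
$x^2+y^2+z^3+w^4$ & 7&8&72&3&0&$13/7$&$3/7$\\
$x^2+y^3+z^3+w^3$ & 3&6&48&4&0&1&0\\
$x^3+y^3+z^3+w^3$ & 1&6&48&5&6&9&7\\
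$x^3+y^2w+zw^2+z^5$ & 7&122&840&14&0&$27/7$&$10/7$\\
two quadrics in $\CC^5$ & 1&2&20&2&5&8&6\\
weights $(3,3,3,2,2)$, degrees $(6,6)$ & 1&32&216&13&6&17&11\\
\hline
\end{tabular}
\medskip
\caption{Characters and stringy Euler numbers of some cones}\label{Tab}
\end{table}

\section{Character computations}

Throughout this section and the next, $X$ is a cone.

\subsection{Computing the character $\delta$}

\begin{lem}\label{L:delta}
We have $\delta=D\gamma_4$.
\end{lem}

\begin{proof}
We compute $\epsilon=\lim_{t\to1}(1-t)^{k-1}H_{\cO_\Sigma}(t)$ in two ways. First regard $\cO_\Sigma$ as a finite module over the coordinate ring of $\CC^k$. The limit is additive over the components of its support, counted with multiplicity, and a hypersurface of weighted degree $b$ contributes $b/\prod d_j$. Hence $\epsilon=\delta/\prod d_j$.

Now regard $\cO_\Sigma$ as a module over the coordinate ring of $\CC^n$. Then $\epsilon\prod w_i$ is the multidegree of $\Sigma$ \cite[Chapter 8]{MS}, that is, its class in the equivariant Chow group $A^4_{\GG_m}(\CC^n)=\ZZ$. The scheme $\Sigma$ is the degeneracy locus of an equivariant map from a bundle with weights $d_1,\dots,d_k$ to a bundle with weights $w_1,\dots,w_n$, and it has the expected codimension. By the Thom--Porteous formula \cite[Theorem 14.4]{Fulton}, applied equivariantly \cite{EG}, its class is $\gamma_4$.
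\end{proof}

\subsection{Computing the character $\lambda$}
Consider the rational functions
\[
P(t)=\frac{\prod(1-t^{d_j})}{\prod(1-t^{w_i})},\qquad V(t)=\sum t^{w_i}-\sum t^{d_j},\qquad Q(t)=P(t)V(t).
\]
The first is the Hilbert series of $R$, and it satisfies $P(1/t)=-t^\iota P(t)$. The last is the Hilbert series of the module of K\"ahler differentials, because of the resolution
\[
0\to\bigoplus R(-d_j)\to\bigoplus R(-w_i)\to\Omega_R\to0.
\]
The resolution also shows that $\Omega_R$ has depth $2$ at the origin. Therefore $H^0(U,\Omega^1_U)=\Omega_R$, and all weights of $1$-forms on $U$ are positive. From \eqref{E:T1} we get
\begin{equation}\label{E:dual}
Q(1/t)=t^\iota H_{T^1}(t)-t^\iota H_\Theta(t).
\end{equation}

\begin{lem}\label{L:lambda}
As $t\to\infty$, we have $Q(t)=\sum_{j\ge0}\tau_jt^j+O(1/t)$.
\end{lem}

\begin{proof}
By \eqref{E:dual}, it suffices to show that a derivation $\theta$ of degree at most $-\iota$ is zero. Let $\xi$ be the Euler vector field, which has no zeros on $U$. The $1$-form $\sigma(\theta,\xi,\cdot)$ has non-positive weight, so it vanishes. Thus $\theta=g\xi$ for some $g\in H^0(U,\cO_U)=R$. Since $g$ has negative degree, $g=0$.
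\end{proof}

\section{Characters vs stringy Euler numbers}

By Lemma \ref{L:lambda}, the numbers $\tau_j$ describe the pole of $Q$ at infinity. Its other poles lie at roots of unity and can be complicated. The next proposition gives two combinations of $P$ and $Q$ in which these poles are controlled by Euler numbers alone. Put
\begin{align*}
M(t)&=Q(t)-Q(1/t)-3P(t)+3P(1/t),\\
N(t)&=P(t)+P(1/t)-Q(t)-Q(1/t).
\end{align*}

\begin{prop}\label{P:identity}
We have $e(S)=f+3$, and
\begin{align}
M(t)&=\sum_{j>0}\tau_j(t^j-t^{-j})-\sum_m e_m\frac{1+t^m}{1-t^m},\label{E:M}\\
N(t)&=1-f-\sum_{j>0}\tau_j(t^j+t^{-j}).\label{E:N}
\end{align}
\end{prop}

\begin{proof}
Fix $j\gg0$ and let $h_p=\dim H^0(U,\Omega^p_U)_j$. Using $\sigma$, we identify the modules of $2$-forms and $3$-forms on $U$ with $\Theta(-\iota)$ and $R(-\iota)$. In view of \eqref{E:dual}, the numbers $h_0,h_1,h_2,h_3$ are the coefficients of $t^j$ in the expansions at $t=0$ of
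\[
P(t),\qquad Q(t),\qquad -Q(1/t),\qquad -P(1/t).
\]
Let $\chi_p=\chi(\cS,\Omega^p_\cS(j))$. Contraction with the Euler field gives exact sequences of equivariant bundles
\[
0\to\Omega^p_\cS\to\Omega^p_U\to\Omega^{p-1}_\cS\to0.
\]
Higher cohomology on $U$ vanishes in large degree, so $h_p=\chi_p+\chi_{p-1}$. It follows that the coefficient of $t^j$ in $N$ is $h_0-h_1+h_2-h_3=0$, and that the coefficient of $t^j$ in $M$ is
\[
h_1+h_2-3h_0-3h_3=-2(\chi_0-\chi_1+\chi_2).
\]

To evaluate this, we use Kawasaki's Riemann--Roch theorem \cite{Kawasaki,Toen}. For a root of unity $\zeta$, let $\cS^\zeta=[U^\zeta/\GG_m]$ be its fixed locus, with conormal bundle $C_\zeta$. The theorem states that
\[
\chi(\cS,\mathcal{E})=\sum_\zeta\int_{\cS^\zeta}\frac{\ch_\zeta(\mathcal{E})\,\td(T_{\cS^\zeta})}{\ch_\zeta(\Lambda_{-1}C_\zeta)}.
\]
Here $\Lambda_{-1}=\sum(-1)^p\Lambda^p$, and $\ch_\zeta$ is the sum of the Chern characters of the eigenbundles of $\zeta$, weighted by the eigenvalues. Take $\mathcal{E}=\Lambda_{-1}\Omega_\cS\otimes\cO(j)$. The conormal part of $\Lambda_{-1}\Omega_\cS$ cancels the denominator. The remaining part, multiplied by the Todd class, is the top Chern class of $\cS^\zeta$. Hence $\cO(j)$ contributes only its eigenvalue $\zeta^j$. By the orbifold Gauss--Bonnet theorem \cite{Satake}, the top Chern class of $\cS^\zeta$ has degree $\sum e_m/m$, the sum being over all $m$ with $\zeta^m=1$. Therefore
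\[
\chi_0-\chi_1+\chi_2=\sum_m\frac{e_m}{m}\sum_{\zeta^m=1}\zeta^j=\sum_{m\mid j}e_m.
\]

We conclude that $N(t)$ and
\[
L(t):=M(t)+\sum_me_m\frac{1+t^m}{1-t^m}
\]
are Laurent polynomials. They satisfy $N(1/t)=N(t)$ and $L(1/t)=-L(t)$, so they are determined by their expansions at infinity modulo $O(1/t)$. As $t\to\infty$, we have $P(t)=O(t^{-\iota})$, $Q(1/t)=O(1/t)$ and $P(1/t)=1+O(1/t)$. Lemma \ref{L:lambda} now gives
\[
N(t)=1-\sum_{j\ge0}\tau_jt^j+O(1/t),\qquad L(t)=\sum_{j>0}\tau_jt^j+\bigl(f+3-e(S)\bigr)+O(1/t).
\]
The constant term of $L$ vanishes by antisymmetry, and all three assertions follow.
\end{proof}

\begin{cor}\label{C:characters}
We have $D\gamma_3=1-f-2\hr$, and
\[
2\delta-12\lambda=\sum_m me_m+\iota\,(2\hr+f-1).
\]
\end{cor}

\begin{proof}
We substitute $t=\exp(s)$ and expand at $s=0$. Write $\sum'\phi(w)$ for $\sum\phi(w_i)-\sum\phi(d_j)$. The functional equation of $P$ gives $M=t^{\iota/2}P\cdot M_0$ and $N=t^{\iota/2}P\cdot N_0$, where
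\begin{align*}
t^{\iota/2}P&=-\frac{D}{s^3}\Bigl(1-\frac{p_2}{24}s^2+O(s^4)\Bigr),\\
M_0&=2\sum\nolimits'\cosh\bigl((w-\tfrac\iota2)s\bigr)-6\cosh\tfrac{\iota s}{2}\\
&=(p_2-\iota^2)s^2+\frac{2p_4-4\iota p_3+3\iota^2p_2-\iota^4}{24}s^4+O(s^6),\\
N_0&=-2\sum\nolimits'\sinh\bigl((w-\tfrac\iota2)s\bigr)-2\sinh\tfrac{\iota s}{2}=-\gamma_3s^3+O(s^5).
\end{align*}
Thus $N(1)=D\gamma_3$, and the first claim follows from \eqref{E:N}. By \eqref{E:newton}, the coefficient of $s$ in $M$ is
\[
\frac{D}{24}\bigl(\iota^4-4\iota^2p_2+p_2^2+4\iota p_3-2p_4\bigr)=\frac{D}{6}\,(2\gamma_4+\iota\gamma_3).
\]
On the other hand,
\[
-\frac{1+t^m}{1-t^m}=\frac{2}{ms}+\frac{ms}{6}+O(s^3),
\]
so by \eqref{E:M} the same coefficient equals $2\lambda+\frac16\sum me_m$. We now apply Lemma \ref{L:delta} and the first claim.
\end{proof}

\begin{remark}\label{R:WXYY}
Let $k=2$. The number $\mu=1-D\gamma_3=2\hr+f$ is the Milnor number \cite{GH}. Put $\mu_2=\prod(d_2/w_i-1)$. The coefficient of $z^4$ in $\prod(1+w_iz)/(1+d_2z)$ is
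\[
\gamma_4+d_1\gamma_3=\frac{\prod w_i+\prod(d_2-w_i)}{d_2}.
\]
Hence $\delta=d_1(\mu+\mu_2)$. This is the expression from which the central charges of the examples in \cite[Section 3.3]{WXYY} are computed, including those in which $\mu_2$ is not an integer.
\end{remark}

It remains to interpret the sum $\sum me_m$. We recall the definition of the stringy Euler number from \cite{Bat1,Bat2}; see also \cite{Veys}. Let $Z$ be a normal variety and $B$ a $\QQ$-divisor, not necessarily effective, such that $K_Z+B$ is $\QQ$-Cartier and all log discrepancies are positive. Choose a log resolution $\varphi\colon Z'\to Z$, and write $K_{Z'}=\varphi^*(K_Z+B)+\sum(A_i-1)E_i$. Let $E_J^\circ$ be the set of points lying on exactly those $E_i$ with $i\in J$. For $z\in Z$, the number
\[
\est(Z,B;z)=\sum_J e\bigl(E_J^\circ\cap\varphi^{-1}(z)\bigr)\prod_{i\in J}\frac1{A_i}
\]
does not depend on $\varphi$. It is unchanged on passing to an \'etale neighborhood of $z$, and it equals $1$ at a smooth point outside $B$. The integral of this constructible function with respect to the Euler number is $\est(Z,B)$. By computing on a common resolution, one sees that $\est(Z,B)$ is invariant under crepant pullback by proper birational morphisms. We omit $B$ when it is zero.

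The following is an instance of Batyrev's toric computation \cite{Bat1,Bat2}.

\begin{lem}\label{L:est}
We have $\est(X)=\est(X;0)=\frac1\iota\sum_m me_m$.
\end{lem}

\begin{proof}
The first equality holds because $e(U)=0$. Let $Z=(U\times\CC)/\GG_m$, where $g\cdot(u,v)=(gu,g^{-1}v)$. The map $(u,v)\mapsto v\cdot u$ induces the weighted blow-up $\rho\colon Z\to X$, whose exceptional set is $S$. Define $B$ by $K_Z+B=\rho^*K_X$. It suffices to prove that $\est(Z,B;z)=m/\iota$ when $z\in S$ is an orbit with stabilizer of order $m$.

Choose a slice to this orbit with coordinates $y_1,y_2$ that diagonalize the stabilizer. \'Etale locally at $z$, the variety $Z$ is the quotient of $\CC^3$, with coordinates $y_1,y_2,v$, by a diagonal cyclic group of order $m$. The pullback of $\sigma$ is a unit times $v^{\iota-1}dy_1\wedge dy_2\wedge dv$. Thus $(Z,B)$ is locally the toric pair given by the positive octant in a lattice containing $\ZZ^3$ with index $m$. Its log discrepancy function $A$ is linear and takes the values $1,1,\iota$ on the standard basis.

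Take a unimodular subdivision of the octant. The fiber over $z$ of the corresponding resolution is a union of torus orbits, and only the fixed points have nonzero Euler number. The fixed point of a cone with primitive generators $u_1,u_2,u_3$ contributes $1/A(u_1)A(u_2)A(u_3)$. This is the normalized volume of the part of that cone where $A\le1$. The total is the normalized volume of the part of the octant where $A\le 1$, which is $m/\iota$.
\end{proof}

\begin{thm}\label{T:stringy}
For every cone $X$, we have
\[
48(c-a)(X)=\est(X)+f-1.
\]
\end{thm}

\begin{proof}
By \eqref{E:c-a}, the left side is $(2\delta-12\lambda)/\iota-2\hr$. Apply Corollary \ref{C:characters} and Lemma \ref{L:est}.
\end{proof}

\begin{example}[A complete intersection]
Let $X\subset\CC^5$ be defined by
\[
x_1^2+x_2^2+x_3^2+x_4^3+x_5^3=x_1^2+2x_2^2+3x_3^2+4x_4^3+5x_5^3=0.
\]
Here $\iota=1$ and $f=6$, so $e(S)=9$. The only orbits with nontrivial stabilizer are the four with $x_4=x_5=0$, and for these $m=3$. Hence $\est(X)=5+3\cdot4=17$ and $24(c-a)=11$. This agrees with the values $a=473/24$ and $c=121/6$ obtained in \cite[Section 3.3]{WXYY} from a gauge theory.
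\end{example}

\section{Anomaly matching on crepant models}

Let $X$ be a cone and $\pi\colon Y\to X$ a crepant model. Since $U$ is smooth, $\pi$ is an isomorphism over $U$. Since $Y$ is terminal, the exceptional divisors $E_1,\dots,E_r$ are exactly the divisors over $0\in X$ of discrepancy zero. The threefold $Y$ is Gorenstein and terminal, so its singularities are isolated hypersurface singularities \cite{Reid}.

\subsection{The residual singularities}
We first record the geometric meaning of $f$. For hypersurfaces it is well known; see \cite[(2.32)]{CSW1}.

\begin{lem}\label{L:class}
The first Chern class gives an isomorphism $\Cl(X)\otimes\QQ\cong H^2(U,\QQ)$, and these spaces have dimension $f$.
\end{lem}

\begin{proof}
The surface $S$ has quotient singularities, so it is $\QQ$-factorial and satisfies Poincar\'e duality over $\QQ$. We have $H^1(S,\cO_S)=0$ because $R$ is Cohen--Macaulay, and $H^2(S,\cO_S)=0$ because $\iota>0$. The exponential sequence gives $b_1(S)=b_3(S)=0$ and $\Pic(S)=H^2(S,\ZZ)$. By Proposition \ref{P:identity}, $b_2(S)=f+1$. Now $\Cl(X)\otimes\QQ$ is the quotient of $\Pic(S)\otimes\QQ$ by the class of $\cO(1)$. By the Gysin sequence, $H^2(U,\QQ)$ is the quotient of $H^2(S,\QQ)$ by the same class.
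\end{proof}

\begin{lem}\label{L:lift}
The action of $\GG_m$ lifts to $Y$.
\end{lem}

\begin{proof}
Let $H$ be a $\pi$-ample Cartier divisor. The class group of a graded normal domain is generated by homogeneous divisors, so we may assume that $\pi_*H$ is $\GG_m$-invariant. The group $\CC^*$ permutes the valuations of $E_1,\dots,E_r$, and being divisible it fixes each of them. Therefore every $H^0(Y,lH)$ is a graded submodule of $H^0(X,l\pi_*H)$, and $\GG_m$ acts on $Y=\Proj\bigoplus_{l\ge0}H^0(Y,lH)$.
\end{proof}

The weights of this action at a point of $Y$ need not be positive. Moreover, a $\QQ$-factorial variety need not be $\QQ$-factorial in the analytic topology. The next proposition deals with both difficulties.

\begin{prop}\label{P:residual}
At each singular point $y$, the threefold $Y$ is \'etale locally isomorphic to a hypersurface cone $X_y$ at its vertex, and $f(X_y)=0$.
\end{prop}

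\begin{proof}
The point $y$ is fixed by $\GG_m$. By linear reductivity, we can write
\[
\widehat\cO_{Y,y}=\CC[[x_1,\dots,x_4]]/(G),
\]
where the $x_i$ and $G$ are homogeneous of some weights $v_i,d\in\ZZ$. Both $\sigma$ and the residue of $dx_1\wedge\dots\wedge dx_4/G$ generate the canonical module at $y$, so
\begin{equation}\label{E:local-weight}
\sum v_i-d=\iota>0.
\end{equation}
By the equivariant splitting lemma, we may assume that $G=q+h$. Here $h$ has order at least $3$ and an isolated critical point, and $q$ is a nondegenerate quadratic form in the remaining variables. We may take $q$ to be a sum of squares $x_i^2$ with $2v_i=d$ and products $x_ix_{i'}$ with $v_i+v_{i'}=d$, in disjoint variables. We allow $h$ to involve no variables.

\smallskip
\noindent\emph{Quasi-homogeneity.}
The partial derivatives of $h$ form a regular sequence. Hence the coefficients of a vector field in the variables of $h$ that annihilates $h$ lie in the Jacobian ideal, and such a field has zero linear part. If $d=0$, this shows that all variables of $h$ have weight $0$. Then $\sum v_i=0$, contrary to \eqref{E:local-weight}.

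So $d\ne0$, and $h=\sum(v_i/d)\,x_i\partial_ih$. By Saito's theorem \cite{Saito}, a series of order at least $3$ with an isolated critical point that lies in its Jacobian ideal becomes, in suitable coordinates, weighted homogeneous of degree $1$ with weights in $(0,\frac12)$. The two resulting Euler fields of $h$ differ by a field annihilating $h$, so they have the same linear part. Thus $v_i/d>0$ for every variable of $h$, and $h$ is a polynomial. Give these variables the weights $v_i/d$, and give the variables of $q$ the weight $\frac12$. Then $X_y=\{q+h=0\}$ is quasi-homogeneous. It is \'etale locally isomorphic to $(Y,y)$ by \cite[Corollary 2.6]{Artin}, so it is canonical, and after rescaling the weights it is a cone.

The sum of the four new weights is $\sum v_i/d$, and it exceeds $1$ because $X_y$ is canonical. By \eqref{E:local-weight}, we get $d>0$. Consequently, a variable with $v_i\le0$ can occur only in a product $x_ix_{i'}$ of $q$, and then $v_{i'}>0$.

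\smallskip
\noindent\emph{The flavor rank.}
By \cite{Sumihiro}, $y$ has an invariant affine neighborhood $\Spec A$. Let $I\subset A$ be the ideal generated by the homogeneous elements of $\fm_y$ of non-positive weight. A nonconstant monomial of non-positive weight involves a variable of non-positive weight. Conversely, each such variable is a limit of elements of $\fm_y$ of the same weight. Hence $I\widehat\cO_{Y,y}$ is generated by the $x_i$ with $v_i\le0$. The ring $A/I$ is non-negatively graded, with $\CC$ in degree $0$, so it is the direct sum of the weight spaces of its completion. Therefore
\[
A/I\cong\CC[x_1,\dots,x_4]/(G,\ x_i: v_i\le0).
\]
There are three cases.

If all $v_i$ are positive, then $I=0$ and $X_y\cong\Spec A$ is open in $Y$. So $X_y$ is $\QQ$-factorial, and $f(X_y)=0$ by Lemma \ref{L:class}, since $\Pic(X_y)=0$.

Suppose that exactly one weight is non-positive. Then $G=x_1x_2+g(x_3,x_4)$ with $v_2\le0$ and $g$ reduced, and $A/I\cong\CC[x_1,x_3,x_4]/(g)$. A nontrivial factorization $g=g_1g_2$ would give a Weil divisor on $\Spec A$ with formal germ $\{x_2=g_1=0\}$. This germ meets the surface $\{x_1=g_2=0\}$ only at the closed point, so no multiple of the divisor could be Cartier. As $Y$ is $\QQ$-factorial, $g$ must be irreducible. Then $x_2$ is a prime element of the coordinate ring of $X_y$, and inverting it gives $\CC[x_2^{\pm1},x_3,x_4]$. Hence $\Cl(X_y)=0$ and $f(X_y)=0$.

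Finally, suppose that two weights are non-positive. Then $G=x_1x_2+x_3x_4$ with $v_2,v_4\le0$, and $\Spec A/I$ is a Weil divisor with germ $\{x_2=x_4=0\}$. It meets $\{x_1=x_3=0\}$ only at the closed point, so this case does not occur.
\end{proof}

The terms $(c-a)(Y,y)$ in \eqref{E:matching} are, by definition, the numbers $(c-a)(X_y)$.

\subsection{The Betti numbers}
The next lemma is known \cite{Caibar}; compare \cite[(2.31)]{CSW1}. We include a short proof for cones.

\begin{lem}\label{L:betti}
We have $b_0(Y)=1$, $b_1(Y)=0$, $b_2(Y)=r+f$, $b_4(Y)=r$, and $b_i(Y)=0$ for $i>4$.
\end{lem}

\begin{proof}
Let $E=\pi^{-1}(0)$. Since $\pi$ is proper and equivariant, and $\GG_m$ contracts $X$ to the origin, we have $H^*(Y)=H^*(E)$. The variety $E$ is connected and projective, of dimension at most $2$, and has $r$ components of dimension $2$. This gives $b_0$ and $b_i$ for $i\ge4$.

We now work in the analytic topology. Both $X$ and $Y$ have rational singularities and $X$ is Stein, so $H^i(Y,\cO_Y)=0$ for $i>0$. Every holomorphic unit on $Y$ comes from the contractible space $X$, and so has a logarithm. The exponential sequence gives $H^1(Y,\ZZ)=0$, and shows that every class in $H^2(Y,\ZZ)$ is the Chern class of a holomorphic line bundle. By Lemma \ref{L:class}, it remains to prove that the sequence
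\[
0\to\bigoplus_{i=1}^r\QQ\,[E_i]\to H^2(Y,\QQ)\to H^2(U,\QQ)\to0
\]
is exact. It is exact on the left by the negativity lemma \cite[Lemma 3.39]{KM}. It is exact on the right by Lemma \ref{L:class}, because $Y$ is $\QQ$-factorial.

For exactness in the middle, let $\cL$ be a line bundle with $c_1(\cL|_U)=0$ in $H^2(U,\ZZ)$. As $X$ has depth $3$ at the origin, $H^1(U,\cO_U)=0$, so $\cL|_U$ is trivial. The coherent sheaf $\pi_*\cL$ is then an ideal of $\cO_X$ of finite colength. Hence the trivializing section is meromorphic on $Y$, and its divisor is a combination of the $E_i$.
\end{proof}

\subsection{Proof of the formula}

\begin{thm}[Anomaly matching]\label{T:matching}
Let $X$ be a cone, and let $Y\to X$ be a crepant model with $r$ exceptional divisors. Then
\[
24(c-a)(X)=r+f-\frac{b_3(Y)}2+\sum_{y\in\operatorname{Sing}Y}24(c-a)(X_y).
\]
\end{thm}

\begin{proof}
Since $\pi$ is crepant, we have
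\[
\est(X)=\est(Y)=e(Y)+\sum_{y\in\operatorname{Sing}Y}\bigl(\est(Y;y)-1\bigr).
\]
By Proposition \ref{P:residual} and Lemma \ref{L:est}, $\est(Y;y)=\est(X_y)$ and $f(X_y)=0$. Theorem \ref{T:stringy} for $X_y$ therefore shows that the summand at $y$ equals $48(c-a)(X_y)$. By Lemma \ref{L:betti}, $e(Y)=1+2r+f-b_3(Y)$. Substituting into Theorem \ref{T:stringy} for $X$, we obtain
\[
48(c-a)(X)=2r+2f-b_3(Y)+\sum_y48(c-a)(X_y).\qedhere
\]
\end{proof}

\begin{cor}\label{C:smooth}
If a cone $X$ has a smooth projective crepant resolution $Y$, then
\[
24(c-a)=b_2(Y)-\tfrac12b_3(Y),
\]
and this number is an integer. In particular, $a>c$ if and only if $b_3(Y)>2b_2(Y)$.
\end{cor}

\begin{proof}
Only the integrality needs an argument. The mixed Hodge structure on $H^3(Y)=H^3(E)$ has weights at least $3$ because $Y$ is smooth, and at most $3$ because $E$ is projective. It is therefore pure of odd weight, and $b_3(Y)$ is even.
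\end{proof}

\begin{example}[A residual $E_6$ point]
Let $X$ be defined by $x^3+y^2w+zw^2+z^5$. The weights of $x,y,z,w$ are $10,9,6,12$, the degree is $30$, and the Milnor number is $28$. We have $f=0$, and the positive $j$ with $\tau_j\neq0$, listed with multiplicity, are
\[
1,\,1,\,2,\,4,\,5,\,5,\,7,\,8,\,11,\,11,\,13,\,14,\,17,\,23.
\]
Thus $24(c-a)=(840-6\cdot122)/7-14=10/7$.

The blow-up $Y$ of the origin is crepant. Its exceptional divisor is the cubic surface with an $E_6$ point, so $r=1$ and $b_3(Y)=0$. The only singular point of $Y$ has local equation $x^3+y^2w+w^2+z^2$. This is the factorial terminal singularity in the third row of Table \ref{Tab}. So $Y$ is a crepant model, and Theorem \ref{T:matching} reads $10/7=1+3/7$.
\end{example}

\section{Connections to monodromy}

For a hypersurface, the quantities above can be expressed through the eigenvalues of the monodromy. Let $X\subset\CC^4$ be a cone of degree $d$ with Milnor number $\mu$. Put $q_i=w_i/d$ and $\omega=\sum q_i-1=\iota/d$. To an element of degree $b$ in a homogeneous basis of the Milnor algebra we attach the spectral number $\ell=\omega+b/d$. The $\mu$ spectral numbers lie in $(0,2)$ and are symmetric about $1$. The eigenvalues of the monodromy are the numbers $\exp(2\pi i\ell)$, and $f$ is the multiplicity of $\ell=1$.

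We write $B_2(x)=x^2-x+\frac16$, and $\{\ell\}$ for the fractional part of $\ell$. For $I\subset\{1,2,3,4\}$, let $q_I=\prod_{i\in I}q_i$, and let $u_I$ be the least common denominator of the $q_i$ with $i\in I$. For the empty set, both are $1$.

\begin{prop}\label{P:monodromy}
For a hypersurface cone,
\[
48(c-a)-f=\est(X)-1=\frac6\omega\sum_\ell B_2(\{\ell\})=\frac1\omega\sum_I\frac{(-1)^{|I|}}{q_I\,u_I^2}.
\]
\end{prop}

\begin{proof}
The first equality is Theorem \ref{T:stringy}. We have $\delta/\iota=\mu/\omega$. By the symmetry of the spectrum, $\lambda/\iota=\frac1{2\omega}\sum|\ell-1|$ and $\hr=(\mu-f)/2$. Hence
\[
24(c-a)=\frac1\omega\sum_\ell\bigl(1-3|\ell-1|\bigr)-\frac{\mu-f}2.
\]
The variance formula for quasi-homogeneous singularities \cite{Hertling} states that $\sum(\ell-1)^2=\mu(1-\omega)/6$. Since $B_2(\{\ell\})=B_2(|\ell-1|)$, it gives
\[
3\sum_\ell B_2(\{\ell\})=\sum_\ell\bigl(1-3|\ell-1|\bigr)-\frac{\mu\omega}2.
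\]
This proves the second equality. By Milnor and Orlik \cite{MO}, the multiset of eigenvalues is $\sum_I(-1)^{|I|}(q_Iu_I)^{-1}\Lambda_{u_I}$, where $\Lambda_u$ is the set of $u$-th roots of unity. The third equality follows from $\sum_{j=0}^{u-1}B_2(j/u)=1/6u$.
\end{proof}

\begin{example}[The series $x^3+y^3+z^3+w^N$]
Let $N\ge2$. Here $\omega=1/N$. If $3\nmid N$, then $f=0$, and Proposition \ref{P:monodromy} gives $a=c$. If $3\mid N$, then $f=6$, and it gives $24(c-a)=7$.

For $N\ge3$, the blow-up of the origin is crepant and replaces $N$ by $N-3$. Repeating this, we reach a crepant model with $r=\lfloor N/3\rfloor$. It is smooth unless $N\equiv2\pmod3$, in which case it has one residual singularity, with $a=c$. Theorem \ref{T:matching} now recovers the number of $3$-cycles: $b_3(Y)=2r-2$ if $3\mid N$, and $b_3(Y)=2r$ otherwise.
\end{example}

\end{document}
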